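\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\DN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Dynamic Boundary Condition]{Damped Wave Equation with a Dynamic Boundary Condition: Polynomial Decay for Almost Every Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the wave equation with a dynamic boundary condition and a damping localized in an arbitrary open set, in the interior or at the boundary. Buffe, Gonzalez Martinez, Le Rousseau, and Robbiano bounded the resolvent by $e^{C\sigma^2}$, which gives a logarithmic decay of the energy, and found geometries where this bound is attained. We prove that such geometries are exceptional. For almost every $C^k$ metric, with $k$ large, the energy of strong solutions decays polynomially, for all such dampings at once. For a smooth metric, an arbitrarily small random perturbation gives almost surely any prescribed superpolynomial resolvent bound, and we show that this is optimal. For every smooth metric, the bound $e^{C|\sigma|}$ holds as soon as the damping meets all geodesics of the dynamic boundary.
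\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

If the boundary of a vibrating body carries a mass, the wave equation comes with the condition $\d_\nu u+\d_t^2u=0$. In dimension at least two, there are then two families of waves with time frequency $\sigma$. Ordinary waves have wavelength $\sigma^{-1}$. Surface waves have wavelength $\sigma^{-2}$ and are modeled, in the half-space $\{y>0\}$, by
\[
e^{i\sigma t+i\xi\cdot x'-\sigma^2y},\qquad |\xi|^2=\sigma^4+\sigma^2 .
\]
Both families can be exponentially small in a damping region, and the second one accounts for the very slow decay found in \cite{BGLR}. This article shows that neither concentration survives a typical perturbation of the metric.

\subsection{Setting and functional framework}
Let $\M$ be a smooth compact connected manifold of dimension $d\ge2$. Its boundary components are divided into two nonempty families, with unions $\Gamma_0$ and $\Gamma_1$. Given a metric $g$, set $P=-\Delta_g$ and consider
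\begin{equation}\label{eq:wave}
\begin{cases}
\d_t^2u+Pu+a\,\d_tu=0&\text{in }\M,\\
\d_\nu u+\d_t^2u+\alpha\,\d_tu=0&\text{on }\Gamma_1,\\
u=0&\text{on }\Gamma_0,
\end{cases}
\end{equation}
where $a\in L^\infty(\M)$ and $\alpha\in L^\infty(\Gamma_1)$ are nonnegative. The damping is called \emph{admissible} if $a$ or $\alpha$ is bounded below by a positive constant on a nonempty open subset $\omega$ of $\M$ or of $\Gamma_1$, respectively.

Set $X=L^2(\M)\oplus L^2(\Gamma_1)$. Embed the space $H^1_{\Gamma_0}$ of $H^1$ functions vanishing on $\Gamma_0$ in $X$ by $v\mapsto(v,v_{|\Gamma_1})$. The form $\mathfrak q(v,v)=\int_\M|dv|^2$ defines a positive self-adjoint operator with compact resolvent, $Lv=(Pv,\d_\nu v_{|\Gamma_1})$. With $\B=a\oplus\alpha$, System~\eqref{eq:wave} is solved by the contraction semigroup on $\mathcal H=H^1_{\Gamma_0}\times X$ generated by
\[
A(v,v')=(v',-Lv-\B v'),\qquad D(A)=D(L)\times H^1_{\Gamma_0}.
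\]
The energy of the solution with data $W_0$ is $\mathcal E(t)=\frac12\|e^{tA}W_0\|_{\mathcal H}^2$.

Fix a smooth metric $g_0$. Every $C^k$ metric can be written uniquely as $g_S=g_0(e^S\cdot,\cdot)$, with $S$ in the Banach space of $C^k$ fields of $g_0$-symmetric endomorphisms. We use \emph{almost every} in the sense of prevalence \cite{HSY}. Thus a property holds for almost every $C^k$ metric if it holds on a Borel set all of whose translates have full measure for one compactly supported probability measure on this space. The measure is given explicitly in \eqref{eq:random}. It preserves the volume density and the metric on $\d\M$.

\subsection{Main results}
For a smooth metric and a nonzero damping, either smooth at the boundary or continuous in the interior, it is proved in \cite[Theorems 1.2 and 5.1, Proposition 1.3]{BGLR} that
\begin{equation}\label{eq:old}
\|(i\sigma-A)^{-1}\|\le Ce^{C\sigma^2},\qquad
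\mathcal E(t)\le \frac{C_j}{\log(2+t)^{j}}\|A^jW_0\|_{\mathcal H}^2 .
\end{equation}
Here and below $\sigma\in\R$, $j\ge1$, and $W_0\in D(A^j)$. The examples in \cite[Section 6]{BGLR} show that no better rate holds for all metrics. Our main theorem replaces the logarithm by a power for almost all of them.

\begin{theorem}\label{th:main}
There exists $k_0$, depending only on $d$, such that for each integer $k\ge k_0$ almost every $C^k$ metric has the following property. For every admissible damping, there exists $N>0$ such that
\[
\|(i\sigma-A)^{-1}\|\le C(1+|\sigma|)^N,\qquad
\mathcal E(t)\le C_j(1+t)^{-2j/N}\|A^jW_0\|_{\mathcal H}^2 .
\]
\end{theorem}

No geometric control is assumed, stable closed geodesics are allowed, and the exceptional set does not depend on the damping. In the smooth class, one comes arbitrarily close to a power.

\begin{theorem}\label{th:smooth}
Suppose $g_0$ is a smooth metric, $\mathcal U$ is a $C^\infty$ neighborhood of $g_0$, and $\varpi:[0,\infty)\to[1,\infty)$ is continuous, nondecreasing, and unbounded. Then, there is a random metric of the form \eqref{eq:random}, with values in $\mathcal U$, such that almost surely, for every admissible damping,
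\[
\|(i\sigma-A)^{-1}\|\le C(2+|\sigma|)^{\varpi(|\sigma|)},\qquad
\mathcal E(t)\le C_j\,t^{-j/(2\varpi(t))}\|A^jW_0\|_{\mathcal H}^2\quad(t\ge1).
\]
\end{theorem}

The function $\varpi$ may grow as slowly as one wishes. It cannot be bounded, whatever the metric.

\begin{proposition}[optimality]\label{prop:opt}
Suppose $g$ is smooth, $\alpha$ vanishes on a component of $\Gamma_1$, and $a$ vanishes near this component. Then, the resolvent is not polynomially bounded on $i\R$, and no estimate $\mathcal E(t)\le Ct^{-\eps}\|AW_0\|_{\mathcal H}^2$ holds with $\eps>0$.
\end{proposition}

The last result concerns every smooth metric.

\begin{theorem}\label{th:gcc}
Suppose $g$ is smooth and $\alpha$ is bounded below by a positive constant on an open set $\omega\subset\Gamma_1$ that meets every geodesic of $\Gamma_1$. Then,
\[
\|(i\sigma-A)^{-1}\|\le Ce^{C|\sigma|},\qquad
\mathcal E(t)\le \frac{C_j}{\log(2+t)^{2j}}\|A^jW_0\|_{\mathcal H}^2 .
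\]
\end{theorem}

If $d=2$, the condition only asks that $\omega$ meet each component of $\Gamma_1$. For a surface with $\Gamma_1$ connected, the exponent in \cite[Theorem 1.2]{BGLR} is thus doubled with no further hypothesis.

We do not determine the best $N$ in Theorem~\ref{th:main}. Our proof does not cover dampings that are positive only on a set of positive measure, nor perturbations restricted to Euclidean domains.

\subsection{Background}
The closest work is \cite{BGLR}. The bound $e^{C|\sigma|}$ is due to Lebeau \cite{Leb} for interior damping, to Lebeau and Robbiano \cite{LR} for a Neumann feedback, and to Buffe \cite{Buf} for boundary conditions containing a tangential Laplacian. Polynomial rates were obtained with a damping on the whole dynamic boundary, by Li, Liang, and Xiao \cite{LLX} for \eqref{eq:wave}, and by Parada and Vanspranghe \cite{PV} with a tangential Laplacian and the geometric control condition of \cite{BLR}.

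Qualitative properties of eigenfunctions for generic metrics go back to Uhlenbeck \cite{Uhl}. Random perturbations were used by Ingremeau and Vogel \cite{IV} to improve upper bounds in negative curvature. In Section~\ref{sec:random}, the splitting of eigenvalue clusters, followed by a Cartan estimate for the discriminant, is taken from Dietlein and Elgart \cite{DE}. We also use propagation of smallness \cite{LM,ARRV}, a frequency function as in \cite{GL}, and complex deformations as in \cite{CT}. The proof of Proposition~\ref{prop:opt} is modeled on the rapid interior decay of Steklov eigenfunctions \cite{HL}.

\subsection{Outline}
Section~\ref{sec:elliptic} collects elliptic estimates. Section~\ref{sec:random} shows that, with high probability, the derivative of an eigenfunction $u$ with respect to the metric is small wherever $u$ is small. In Section~\ref{sec:green}, this yields polynomial spectral gaps, and shows that the reduced resolvent does not connect the region where $u$ is very small to the region where it is not. Section~\ref{sec:approx} constructs approximate solutions that carry a flux between such regions. The resulting contradiction gives polynomial lower bounds for $u$ in Section~\ref{sec:obs}. The theorems are proved in Section~\ref{sec:resolvent}, and Proposition~\ref{prop:opt} in Section~\ref{sec:opt}.

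\subsection{Notation}
In Sections \ref{sec:elliptic}--\ref{sec:obs}, $g=g_S$ with $\|S\|_{C^k}\le K$ and $k\ge k_0$. The positive constants $C,c,r_0,s_0$ may depend on $\M,g_0,k,K$. \emph{The exponents $p$ and $\theta$ depend only on $d$.} The values of $C,c,p,\theta$ may change from one occurrence to the next, and $k_0$ is finally chosen large compared with all values of $p$.

We write $\lambda=\sigma^2$ and $h=1/\sigma$, and take $\lambda$ large in terms of all fixed constants. The distance to $\d\M$ is denoted by $y$, and $\{y\le2s_0\}$ is a collar. Eigenfunctions of $L$ are real and normalized in $X$. Unmarked norms are $L^2$ or $X$ norms, and $(\cdot,\cdot)$ is the \emph{bilinear} pairing. A source term $F\in L^2(\M)$ is identified with $(F,0)\in X$.

\section{Elliptic estimates}\label{sec:elliptic}

If $Lu=\lambda u$, elliptic regularity gives $\|u\|_{H^{s+1}}\le C\lambda\|u\|_{H^s}$ for $1\le s\le k-2$. On the spectral subspace of $[0,\lambda]$, the trace inequality gives $\|dv\|\le C\lambda\|v\|_{L^2(\M)}$. Hence
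\begin{equation}\label{eq:crude}
\|u\|_{C^5}\le\lambda^p,\qquad \#\{i;\ \lambda_i\le\lambda\}\le\lambda^p ,
\end{equation}
where the $\lambda_i$ are the eigenvalues of $L$. If $(P-\lambda)w=f$ in an interior ball $B(x,r)$ with $r\le h$, the elliptic system satisfied by $dw$ gives
\begin{equation}\label{eq:grad}
\sup_{B(x,r/2)}\big(|\nabla dw|+\lambda|w|\big)\le Cr^{-1}\sup_{B(x,r)}|dw|+C\|f\|_{C^1}.
\end{equation}

\subsection{Propagation of smallness}

\begin{lemma}\label{lem:uc}
Suppose $0<r\le r_0$ and $0<\eta\le1$.
\begin{enumerate}
\item If $y(x)\ge4r$, $(P-\lambda)w=0$ and $|w|\le1$ in $B(x,4r)$, and $|w|\le\eta$ in $B(x,r)$, then $|w|\le Ce^{C\sigma r}\eta^\theta$ in $B(x,2r)$.
\item Suppose $y(x)\ge4r$, $w$ is real, and $(P-\lambda)^2w=0$, $\|w\|_{C^3}\le1$, $|(P-\lambda)w|\le\eta$ in $B(x,4r)$. If $|dw|\le\eta$ on half of $B(x,r)$ in measure, then $|w|\le Cr^{-1}e^{C\sigma r}\eta^\theta$ in $B(x,r)$.
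\item Suppose $x\in\d\M$, $(P-\lambda)w=0$ in $\M$, and $\|w\|_{H^{3/2}}\le1$. If $w$ and $\d_\nu w$ have norms at most $\eta$ in $L^2(\d\M\cap B(x,4r))$, then $\|w\|_{L^2(B(x,r))}\le Cr^{-p}e^{C\sigma r}\eta^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ solve a divergence form elliptic equation with Lipschitz coefficients in a domain $\Omega$. By \cite[Theorem 2.1]{LM}, for $E\subset\Omega'\Subset\Omega$,
\[
\sup_{\Omega'}|W|\le C(\sup_E|W|)^\theta(\sup_\Omega|W|)^{1-\theta}.
\]
The constants depend only on $\Omega,\Omega'$, a lower bound for $|E|$, and the ellipticity and Lipschitz constants. If $\Omega'\subset\Omega$ are concentric half-balls, the interior stability theorem of \cite{ARRV} gives $\|W\|_{L^2(\Omega')}\le C\eta^\theta(\eta+\|W\|_{L^2(\Omega)})^{1-\theta}$, where $\eta$ bounds the Cauchy data on the flat side in $H^{1/2}\times H^{-1/2}$.

Apply these results to $W=e^{\sigma s}\big(w+\frac s{2\sigma}(P-\lambda)w\big)$, which is harmonic for $g+ds^2$. After dilation of normal coordinates by $1/r$, the ellipticity and Lipschitz constants are at most $2$. This gives (1), and also (3) after interpolation of the Dirichlet trace.

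For (2), one may assume $\eta^{1/3}\le cr$. If $|\d_i\d_jw|\ge\eta^{1/3}$ at a point, then $\d_jw$ has slope at least $\eta^{1/3}/2$ in modulus on a segment of length $c\eta^{1/3}$ in the direction $x_i$. On this segment, $|dw|\le\eta$ only on a set of length $C\eta^{2/3}$. By Fubini's theorem, $|dw|+|\nabla dw|\le C\eta^{1/3}$ on a third of $B(x,r)$. On that set $|w|\le C\eta^{1/3}$ by the equation, and the first result applies.
\end{proof}

\subsection{Estimates in a collar}
For $w$ real and a vector field $V$, recall the Rellich identity
\begin{equation}\label{eq:rellich}
\operatorname{div}(\mathcal TV)=\langle\mathcal T,\nabla V\rangle-\big((P-\lambda)w\big)Vw,\qquad
\mathcal T=dw\otimes dw-\tfrac12(|dw|^2-\lambda w^2)g .
\end{equation}

\begin{lemma}\label{lem:freq}
Suppose $w\in H^1(\M)$ is real, nonzero, and $(P-\lambda)w=0$. For $0\le s\le s_0$, set $H(s)=\int_{y=s}w^2$, $I(s)=\int_{y>s}w^2$, and $J=\max(H,\sigma I)$. If $H(0)<\sigma I(0)$, then $J(s)\ge e^{-C\sigma s}J(0)$. If $Lw=\lambda w$, then $J(s)\ge e^{-C\lambda s}J(0)$.
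\end{lemma}

\begin{proof}
Set $D(s)=-\int_{y=s}w\,\d_yw=\int_{y>s}(|dw|^2-\lambda w^2)$. Then $H'=-2D+O(H)$. Integrate \eqref{eq:rellich} over $\{y>s\}$, with $V=\d_y$ in the collar, to obtain
\[
D'=-2\int_{y=s}(\d_yw)^2+O(|D|+\lambda I)\le-2D^2/H+C(|D|+\lambda I).
\]
On a component of $\{H>\sigma I\}$, the quotient $\mathcal F=D/H$ therefore satisfies $\mathcal F'\le C(|\mathcal F|+\sigma)$. If the left endpoint is positive, $(H-\sigma I)'\ge0$ there, which gives $\mathcal F\le\sigma$ at this point. The left endpoint can be $0$ only in the second case, and then $\mathcal F(0)=\lambda$. Thus $(\log H)'\ge-C\sigma$, respectively $-C\lambda$, on these components. Elsewhere $(\log I)'=-H/I\ge-\sigma$.
\end{proof}

\begin{corollary}\label{cor:low}
If $Lu=\lambda u$ and $0<r\le\min(y(x),r_0)$, then $\|u\|_{L^2(B(x,r))}\ge\exp(-C\lambda r^{-p})$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:freq}, $|u|\ge e^{-C\lambda}$ at some point of $\{y\ge s_0\}$. Join $B(x,r/4)$ to this point by a chain of $C+p\log(1/r)$ balls, and use Lemma~\ref{lem:uc}(1) and \eqref{eq:crude}.
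\end{proof}

\begin{lemma}\label{lem:thin}
If $w\in H^2\cap H_0^1(\M)$ is supported in $\{y\le\lambda^{-2/5}\}$, then $\|w\|\le C\|(P-\lambda)w\|$.
\end{lemma}

\begin{proof}
Take $w$ real, $s=\lambda^{-2/5}$, and $F=(P-\lambda)w$. Use \eqref{eq:rellich} with $V=y\d_y$, for which $\nabla V=dy\otimes dy+O(y)$. As $\int(|dw|^2-\lambda w^2)=\int Fw$, one finds
\[
\|\d_yw\|^2\le C\|F\|(\|w\|+s\|\d_yw\|)+Cs\lambda\|w\|^2 .
\]
Conclude with $\|w\|\le Cs\|\d_yw\|$ and $s^3\lambda\to0$.
\end{proof}

\section{Random perturbations of the metric}\label{sec:random}

Cover $\M$ by finitely many smooth embeddings of $[0,1]^d$. A \emph{cube} $Q$ of level $\ell(Q)=\ell$ is the image of a closed dyadic subcube of side $2^{-\ell}$. Let $\psi_Q$ be the copy in $Q$ of a fixed nonzero, nonnegative function in $C_c^\infty((0,1)^d)$. Over each embedding, fix a smooth frame $(\Sigma_i)$ of trace-free $g_0$-symmetric endomorphisms. For $\iota=(Q,i)$, set $\Psi_\iota=\psi_Q\Sigma_i$ and $\ell(\iota)=\ell(Q)$. The random metric is $g_{S_\tau}$, where
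\begin{equation}\label{eq:random}
S_\tau=S+\sum_\iota\eps_{\ell(\iota)}\tau_\iota\Psi_\iota,\qquad 0<\eps_\ell\le2^{-\ell},
\end{equation}
and the $\tau_\iota$ are independent and uniform in $[-1,1]$. The Hilbert space $X$ does not depend on $\tau$.

Denote by $\d_\iota$ the derivative with respect to $S$ in the direction $\Psi_\iota$. Then
\[
\d_\iota\mathfrak q(v,w)=-\int_\M\psi_Q\,q_i(dv,dw).
\]
The exponential map is a diffeomorphism that sends level sets of the trace to level sets of the determinant. Hence the $q_i$ form a frame of $g$-trace-free symmetric bilinear forms, with uniform $C^1$ bounds. The trace-free part of the symmetric product of two real covectors $\xi,\xi'$ has squared norm at least $|\xi|^2|\xi'|^2/2$. Thus
\begin{equation}\label{eq:span}
\max_i|q_i(\xi,\xi')|\ge c|\xi||\xi'| .
\end{equation}

\begin{definition}
An eigenpair $(\lambda,u)$ is \emph{tame} if $\lambda$ is simple and
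\begin{equation}\label{eq:tame}
\|\d_\iota u\|_{L^2(Q)}\le\big(\lambda2^{\ell(Q)}\big)^{p_0}\,2^{(k+p_0)\ell(\iota)}\,\|u\|_{L^2(Q)}
\end{equation}
for all indices $\iota$ and cubes $Q$ of levels at most $\lambda$. Here $p_0=p_0(d)$ is fixed by the next proposition.
\end{definition}

\begin{proposition}\label{prop:tame}
Suppose $\|S_\tau\|_{C^k}\le K$ for all $\tau$, and $\eps_\ell\ge K^{-1}2^{-(k+2)\ell}$ for $\ell\le\Lambda^2$. If $\Lambda$ is large in terms of $k$ and $K$, then with probability at least $1-1/\Lambda$ all eigenpairs with $\Lambda\le\lambda\le2\Lambda$ are tame.
\end{proposition}

We need forms of Cartan's estimate and of the lemma on the logarithmic derivative.

\begin{lemma}\label{lem:cartan}
Suppose $N\ge1$ and $0<\eta\le1/2$.
\begin{enumerate}
\item Let $f$ be holomorphic for $|z|<8$, with $|f|\le1$ and $|f(0)|\ge e^{-N}$. It has at most $CN$ zeros in $|z|\le4$. At points of $|z|\le2$ at distance at least $\eta$ from them, $|f|\ge\eta^{CN}$ and $|f'/f|\le CN/\eta$.
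\item Let $F$ be holomorphic for $|z|<10$, with values in a Hilbert space, and $\|F\|\le e^N\|F(0)\|$. Then $\|F'\|\le CN^2\eta^{-1}\|F\|$ on $[-1,1]$, outside a set of length $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), count the zeros by Jensen's formula, divide them out, and apply the Borel--Carath\'eodory inequality to the logarithm of the quotient.

For (2), let $f=\xi(F)$, where $\xi$ is a standard complex Gaussian linear functional. By the Taylor expansion of $F$, one has $\sup_{|z|<8}|f|\le Ce^N|f(0)|$ with probability at least $3/4$. In that event, (1) gives $|f'/f|\le CN^2/\eta$ outside a set of length $\eta/2$. At each fixed point, $|f'/f|\ge c\|F'\|/\|F\|$ with probability at least $3/4$. Fubini's theorem gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
Freeze the variables of level greater than $\Lambda^2$. There remain $n_1\le e^{C\Lambda^2}$ variables. Divide $[-1,1]^{n_1}$ into equal cubical cells of side $\varrho\asymp\Lambda^{-p}$. It suffices to argue in one cell.

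By \eqref{eq:crude}, there are $E_1\in(\Lambda/2,\Lambda)$ and $E_2\in(2\Lambda,3\Lambda)$ at distance at least $\Lambda^{-p}$ from the spectrum at the center of the cell. The form $\mathfrak q$ is holomorphic in $\tau$, and its relative variation is $O(\max_\iota|\tau_\iota-\tau'_\iota|)$. Take the exponent in $\varrho$ large. By a Neumann series, the Riesz projector $\Pi$ of the circle with diameter $[E_1,E_2]$ is then holomorphic in the polydisc of radius $10\varrho$ about the center. It has rank $n\le\Lambda^p$, and $\|\Pi\|+\|L\Pi\|\le\Lambda^p$. If $\lambda_1,\dots,\lambda_n$ are the enclosed eigenvalues, the function
\[
\mathfrak D=\prod_{i\ne j}\frac{\lambda_i-\lambda_j}{3\Lambda}
\]
is holomorphic, and $|\mathfrak D|\le\min(1,|\lambda_i-\lambda_j|)$ for $i\neq j$.

\emph{Step 1: one point where $\mathfrak D$ is not too small.}
Set $\kappa=e^{-\Lambda^2}$. Let $u_1,u_2$ be two eigenfunctions in the range of $\Pi$, with $\tau$ real. By Corollary~\ref{cor:low} and Lemma~\ref{lem:uc}(2), each $|du_i|$ exceeds $e^{-C\Lambda}$ on more than half of a fixed ball. Both do so at some point. Using \eqref{eq:crude} and \eqref{eq:span} on a cube of side about $e^{-C'\Lambda}$ containing this point, one finds $\iota$ with
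\begin{equation}\label{eq:couple}
\ell(\iota)\le\Lambda^2,\qquad |(\d_{\tau_\iota}\mathfrak q)(u_1,u_2)|\ge\kappa .
\end{equation}

Start at the center, with $m=0$ and $\delta=\kappa$. Suppose $m<n-1$ of the gaps between consecutive eigenvalues are at least $\delta$. We claim that after moving at most one variable by $s=\delta\kappa^2$, there are $m+1$ gaps at least $\delta\kappa^4$. If this is not already so, all other gaps are less than $\delta\kappa^4$. There is then a cluster of at least two eigenvalues at distance at least $\delta$ from the rest of the spectrum. Choose $\iota$ by \eqref{eq:couple} for two orthogonal eigenfunctions of the cluster. After the move, the eigenvalues of the cluster are those of the matrix
\[
\operatorname{diag}(\lambda_i)+s\big((\d_{\tau_\iota}\mathfrak q)(u_i,u_j)\big)_{i,j},
\]
up to $O(\Lambda^ps^2/\delta)=O(\Lambda^p\delta\kappa^4)$. The spectrum of this matrix has diameter at least $2s\kappa=2\delta\kappa^3$. So a new gap exceeds $\delta\kappa^3/n\geq\delta\kappa^4$, while the old ones stay above $\delta/2$. This proves the claim. By induction, the cell contains a point $\tau_*$ where all gaps are at least $\kappa^{4n}$. There, $|\mathfrak D|\ge e^{-\Lambda^p}$.

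\emph{Step 2: most points.}
Parametrize each segment from $\tau_*$ to the boundary of the cell by $s\in[0,1]$. By Lemma~\ref{lem:cartan}(1), $|\mathfrak D|\ge\eta^{\Lambda^p}$ outside a set of length $\Lambda^p\eta$. The radial density of the normalized volume is $n_1s^{n_1-1}\le n_1$. With $\eta=e^{-\Lambda^3}$, one obtains
\begin{equation}\label{eq:disc}
|\mathfrak D(\tau)|\ge e^{-\Lambda^p}
\end{equation}
outside a proportion $1/(2\Lambda)$ of the cell.

\emph{Step 3: logarithmic derivatives.}
Fix $\iota$ and $Q$, and let only $\tau_\iota$ vary, in its interval of length $\varrho$. One may assume that \eqref{eq:disc} holds somewhere in this interval. Divide it into subintervals of length $\eta\varrho$. By Lemma~\ref{lem:cartan}(1), for all but $\Lambda^p$ of them, $|\mathfrak D|\ge\eta^{\Lambda^p}$ in the concentric disc of radius $5\eta\varrho$.

In such a disc the eigenvalues are simple, and the projectors $\Pi\prod_{i\ne j}(L\Pi-\lambda_i)/(\lambda_j-\lambda_i)$ have norm at most $\eta^{-\Lambda^p}$. They are symmetric for the bilinear pairing. Hence they equal $u_j\otimes u_j$, with $u_j$ holomorphic, real on the real axis, and $\|u_j\|^2\le\eta^{-\Lambda^p}$. By Corollary~\ref{cor:low}, Lemma~\ref{lem:cartan}(2) applies to $u_{j|Q}$ with $N=\Lambda^p(\log(1/\eta)+2^{p\ell(Q)})$. Outside a proportion $\Lambda^{p_1}\eta$ of the interval, with $p_1=p_1(d)$, one thus has for all $j$
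\[
\eps_{\ell(\iota)}\|\d_\iota u_j\|_{L^2(Q)}\le CN^2\varrho^{-1}\eta^{-2}\|u_j\|_{L^2(Q)} .
\]
Choose $\eta\asymp\Lambda^{-p_1-2}2^{-(d+1)(\ell(\iota)+\ell(Q))}$. This gives \eqref{eq:tame}, and the exceptional proportions sum to $O(\Lambda^{-2})$ over all $\iota$ and $Q$.
\end{proof}

\section{The reduced resolvent}\label{sec:green}

In this section $(\lambda,u)$ is tame. Let $G$ be the inverse of $L-\lambda$ on $u^\perp$, extended by $Gu=0$. Differentiating the eigenvalue equation gives, for $\iota=(Q,i)$,
\begin{equation}\label{eq:var}
(\d_\iota u,F)=\int_\M\psi_Q\,q_i(du,d(GF)),\qquad F\in L^2(\M).
\end{equation}
Write $G=G_1+G_2$, where $G_1$ has the symmetric kernel
\[
\G(x,x')=\sum_{0<|\lambda_i-\lambda|\le1}\frac{u_i(x)u_i(x')}{\lambda_i-\lambda},
\]
and set $\K=d_xd_{x'}\G$. One has $\|G_2\|\le1$ and $\|d(G_2F)\|\le C\sigma\|F\|$.

\subsection{Size of the kernel}

\begin{lemma}\label{lem:recip}
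Suppose $\lambda^{-C}\le\rho\le h$ and $\log\lambda\le N\le\lambda^C$. Suppose $|\K|\ge\kappa$ and $|\K|+\rho|\nabla\K|\le C\kappa$ on a product of interior balls $B(z,\rho)\times B(z',\rho)$, and $\sup_{B(z,\rho/4)}|u|\ge e^{-N}$. Then, $\kappa\le\lambda^p(N/\rho)^{k+p}$.
\end{lemma}

\begin{proof}
Let $m(s)$ be the supremum of $|du|$ on $B(z,s)\cup B(z',s)$. By \eqref{eq:crude} and \eqref{eq:grad}, $m(\rho)\le e^{CN}m(\rho/2)$. Hence, with $\rho'=c\rho/N$, there is $s\in[\rho/2,\rho-\rho']$ such that $m(s+\rho')\le2m(s)$. Write $m=m(s)$. The lower bound on $u$ is not used again and $\G$ is symmetric, so one may assume that $m$ is attained at $z_1\in\overline{B(z,s)}$. By \eqref{eq:grad},
\[
|\nabla du|+|u|\le Cm/\rho'\quad\text{in }B(z_1,\rho'/2)\cup B(z',\rho'/2).
\]
Choose cubes $Q\ni z_1$ and $Q'\ni z'$ whose side is a small fixed multiple of $\rho'$, up to a factor $2$. By \eqref{eq:span}, there are an index $i$ and a coordinate direction $x'_l$ such that $q_i(du,d_x\d_{x'_l}\G)$ has constant sign and modulus at least $cm\kappa$ on $Q\times Q'$. The function
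\[
w(x')=\int_\M\psi_Q\,q_i(du,d_x\G(\cdot,x'))
\]
is thus monotone in $x_l'$ on $Q'$, with slope at least $cm\kappa\rho'^d$. So $\|w\|_{L^2(Q')}\ge cm\kappa\rho'^p$. For $\iota=(Q,i)$, \eqref{eq:var} gives $\|\d_\iota u-w\|_{L^2(\M)}\le C\sigma m$, and \eqref{eq:tame} gives $\|\d_\iota u\|_{L^2(Q')}\le\lambda^p\rho'^{-k-p}m$. Combine the three inequalities and divide by $m$.
\end{proof}

\begin{proposition}\label{prop:kernel}
\textup{(1)} The distance from $\lambda$ to the other eigenvalues is at least $\lambda^{-C}$.

\textup{(2)} Fix $N$. Suppose $\lambda^{-2}\le r\le h$, $y(x)\ge10r$, $y(x')\ge10r$, and $\sup_{B(x,r)}|u|\ge\exp(-(\log\lambda)^N)$. Then, $|\G(x,x')|\le\lambda^pr^{-k}$ for $\lambda$ large.
\end{proposition}

\begin{proof}
(1) Suppose the distance $\gamma$ is at most $1$. The $du_i$ are orthogonal, so $\|\K\|_{L^2}\ge1/\gamma$. Also $\|\K\|_{C^1}\le\lambda^p/\gamma$ by \eqref{eq:crude}. Near a maximum of $|\K|$, Lemma~\ref{lem:recip} applies with $\kappa=\frac12\max|\K|$, $\rho=\lambda^{-p}$, and, by Corollary~\ref{cor:low}, $N=\lambda^p$.

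(2) The function $(P_x-\lambda)\G=(P_{x'}-\lambda)\G$ is $O(\lambda^p)$ in $C^5$. Let now $m(s)$ be the supremum of $|\K|$ on $B(x,s)\times B(x',s)$. Applying \eqref{eq:grad} in each variable in turn, one sees that it suffices to prove $m(r)\le\lambda^pr^{-k}$. Assume $m(r)\ge\lambda^p$. By (1), $m(2r)\le\lambda^C$. Hence $m(s+r')\le2m(s)$ for some $s\in[r,2r-r']$, with $r'=cr/\log\lambda$.

Let $m(s)$ be attained at $(z,z')$. By \eqref{eq:grad}, $|\nabla\K|\le Cm(s)/r'$ on $B(z,r'/2)\times B(z',r'/2)$. Moreover, $O(\log\log\lambda)$ applications of Lemma~\ref{lem:uc}(1) to balls centered at $z$ give $\sup_{B(z,cr'/4)}|u|\ge\exp(-(\log\lambda)^{N'})$, with $N'$ fixed. Apply Lemma~\ref{lem:recip} with $\rho=cr'$ and $\kappa=m(s)/2$. The powers of $\log\lambda$ and the factor $r^{-p}$ are absorbed in $\lambda^p$.
\end{proof}

\subsection{Decoupling}
Set $\mathcal Z_N=\{x\in\M;\ |u|\le\lambda^{-N}\text{ in }B(x,\lambda^{-2})\}$.

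\begin{lemma}\label{lem:dec}
For every $N$ there exists $N'\ge N$ such that the following holds for $\lambda$ large. Suppose $\lambda^{-2}\le r\le Nh\log\lambda$, $y(x)\ge5r$, and $\sup_{B(x,r)}|u|\ge\lambda^{-N}$. If $F\in L^2(\M)$ vanishes outside $\mathcal Z_{N'}\setminus B(x,5r)$, then $|GF|\le\lambda^{-N}\|F\|$ in $B(x,r)$.
\end{lemma}

\begin{proof}
Take $F$ real with $\|F\|=1$, and set $w=GF$. In $B(x,5r)$, one has $(P-\lambda)w=-(F,u)u=O(\lambda^{p-N'})$. By Proposition~\ref{prop:kernel}(1) and interior regularity, $\|w\|_{C^3(B(x,4r))}\le\lambda^C$, with $C$ independent of $N'$.

Cover $\mathcal Z_{N'}$ by cubes of side about $c\lambda^{-2}$. Then \eqref{eq:tame} gives $|(\d_\iota u,F)|\le\lambda^{p-N'}2^{(k+p)\ell(\iota)}$. By \eqref{eq:var} and \eqref{eq:span}, applied to the cubes of level $\ell$ that meet $B(x,r)$,
\[
|du||dw|\le\lambda^{p-N'}2^{(k+p)\ell}+\lambda^C2^{-\ell}\quad\text{in }B(x,r).
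\]
Choose $2^\ell\asymp\lambda^{N'/(k+p+1)}$. The right-hand side is at most $\lambda^{-2N''}$, where $N''\to\infty$ with $N'$. One of $|du|$ and $|dw|$ is therefore at most $\lambda^{-N''}$ on half of $B(x,r)$. Apply Lemma~\ref{lem:uc}(2), noting that $e^{C\sigma r}\le\lambda^{CN}$. For $N'$ large, the first case contradicts the assumption on $u$, and the second gives the result.
\end{proof}

\section{Approximate solutions}\label{sec:approx}

In normal geodesic coordinates $(x',x_d)$ based on a smooth hypersurface,
\[
P=-\d_d^2-\d_ig^{ij}\d_j-b^j\d_j-b^d\d_d,\qquad 1\le i,j\le d-1,
\]
with coefficients bounded in $C^{k-3}$. Extend them to $\R^{d-1}\times[0,1]$ with comparable bounds and ellipticity. Set $R=N_1\log\lambda$, where $N_1$ is a sufficiently large constant.

\subsection{A beam along a normal geodesic}

\begin{lemma}\label{lem:beam}
Suppose $\beta>0$, $N_1$ is large in terms of $k,K,\beta$, and $|c_0|,|c_1|\le1$. Set $\gamma(x')=\exp(-|x'|^2/(Rh^2))$. Then, there is a function $w$ on $\R^{d-1}\times[0,1]$ with $w=c_0\gamma$ and $h\d_dw=c_1\gamma$ at $x_d=0$, and
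\[
\|w\|_{H^2}\le\lambda^p,\qquad|\d_d^2w|\le C\lambda R^d,\qquad
\|(P-\lambda)w\|+\|w\|_{H^1(|x'|>\beta)}\le\lambda^ph^k .
\]
\end{lemma}

\begin{proof}
For a small $\eps>0$, choose a vector-valued $\zeta\in C_c^\infty(\R^{d-1})$ with $\zeta(\xi)=\xi$ for $|\xi|\le2\eps$, $|\zeta|\le C\eps$, and $|\nabla\zeta|\le C$. Let $\chi\in C_c^\infty$ be real, even, and equal to $1$ near $0$. A tilde denotes smoothing by $\chi(RhD')$, where $D'=-i\d'$. Applied to the coefficients, it makes an error $O((Rh)^{k-4})$ in $C^1$. Applied to $\zeta$, it makes an error $O(h^\infty)$. The smoothed functions are entire. At distance at most $Rh$ from the real space, they and their gradients obey the original bounds, up to a constant.

Set $\Xi=\tilde\zeta(hD')$ and $\mathcal Q=1-\Xi_i\tilde g^{ij}\Xi_j$. For $\eps$ small, $\mathcal Q$ is self-adjoint and $\frac12\le\mathcal Q\le1$. Let $w$ solve the ordinary differential equation in $L^2(\R^{d-1})$
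\[
h^2\d_d^2w+\mathcal Qw+h^2\tilde b^d\d_dw+ih\tilde b^j\Xi_jw=0
\]
with the given data. For a unit vector $e$ and $0\le\mu\le R$, consider $W_1=e^{\mu e\cdot x'}$ and $W_2=e^{\mu e\cdot hD'}$. Conjugation by $W_1$ shifts the argument of $\tilde\zeta$ by $i\mu he$. Conjugation by $W_2$ shifts that of the coefficients by $-i\mu he$. Thus conjugation by $W_l$ changes $\mathcal Q$ by $O(\eps^l\mu h)$. The function $W_lw$ solves the conjugated equation, by analytic continuation from imaginary $\mu$. Gronwall's lemma for $\|h\d_dW_lw\|^2+\|\mathcal Q^{1/2}W_lw\|^2$ gives, on each slice,
\[
\|W_lw\|+\|W_lh\d_dw\|+\|W_lh^2\d_d^2w\|\le Ce^{C\eps^l\mu}\|W_l\gamma\|,
\]
with $C$ independent of $\eps$. Here $\|W_1\gamma\|\le2\|\gamma\|$ and $\|W_2\gamma\|=e^{\mu^2/R}\|\gamma\|$. Use finitely many $e$ such that $\max_e e\cdot\xi\ge|\xi|/2$.

With $l=2$ and $\mu=1$, the first two bounds follow, the second by Sobolev embedding. With $l=1$, $\mu=R$, and $\eps\ll\beta$, the norm of $w$ in $\{|x'|>\beta/2\}$ is $O(e^{-\beta R/8})$. Interpolation gives the $H^1$ bound. With $l=2$ and $\mu=\eps R/8$, the part of $w$ with frequencies $|h\xi|>\eps$ is $O(e^{-\eps^2R/32})$, together with its derivatives by $hD'$. On the remaining part, even after multiplication by a smoothed coefficient, $\Xi=hD'+O(h^\infty)$. This gives the bound for $(P-\lambda)w$.
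\end{proof}

\subsection{A source near the dynamic boundary}
Now base the coordinates on $\Gamma_1$, with $x_d=y$ and $g^{ij}(0)=\delta^{ij}$. The following source is spread over many surface wavelengths, so that it hardly excites surface waves.

\begin{lemma}\label{lem:layer}
Suppose $T$ is a fixed multiple of $h\log\lambda$ and $2/\lambda\le y_0\le T/2$. Set $f=\exp(-\lambda^2|x'|^2/R)\mathbf 1_{|y-y_0|<1/\lambda}$. Then, there is a function $w$ on $\R^{d-1}\times(0,T)$, supported in $|x'|\le h^{1/2}$, with $-\d_yw=\lambda w$ at $y=0$, and
\[
\|w\|_{H^2}\le\lambda^p,\qquad\|(P-\lambda)w-f\|\le\lambda^{p-3k/4}.
\]
\end{lemma}

\begin{proof}
For $|\xi|\le\lambda/2$, write $\kappa^2=|\xi|^2-\lambda$ with $\operatorname{Re}\kappa\ge0$. Consider $-\d_y^2+\kappa^2$ on $(0,T)$, with the conditions $-v'(0)=\lambda v(0)$ and $v'(T)=i\sigma v(T)$. The homogeneous solutions adapted to the two endpoints are
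\[
\phi_0=\lambda^{-1}\cosh\kappa y-\kappa^{-1}\sinh\kappa y,\qquad
\phi_1=\cosh\kappa(T-y)-i\sigma\kappa^{-1}\sinh\kappa(T-y).
\]
Their Wronskian has modulus $(\phi_0'(T)^2+\lambda\phi_0(T)^2)^{1/2}$. For $\kappa$ real this is at least $\frac12\cosh\kappa T$, since $\kappa\le\lambda/2$. For $\kappa$ imaginary it is at least $1$, since $\phi_0'^2+|\kappa|^2\phi_0^2\ge1$. The inverse $\mathcal R(\xi)$ therefore has a kernel bounded by $C\sigma T\min(T,|\kappa|^{-1})e^{-|y-y'|\operatorname{Re}\kappa}$, and
\[
(|\xi|^2+\lambda)\|\mathcal R(\xi)\|\le C(\sigma T)^3\le C\log^3\lambda .
\]
Let $\chi=1$ for $|\xi|\le1/3$, with support in $|\xi|\le1/2$, and set $\mathcal R=\chi(D'/\lambda)\mathcal R(D')$. Then $\lambda\mathcal R$, $\sigma\nabla\mathcal R$, and $\nabla^2\mathcal R$ are $O(\log^3\lambda)$ on $L^2$. As $\d_\xi\mathcal R(\xi)=-2\xi\mathcal R(\xi)^2$, each $\xi$-derivative of their symbols gains a factor $h\log^3\lambda$. The same bounds thus hold with the weight $\langle h^{-3/4}x'\rangle^n$, for every fixed $n$.

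Write $P=-\Delta_{\R^d}+P_1$. The second-order coefficients of $P_1$ vanish at the origin. Multiply all coefficients of $P_1$ by a cutoff at scale $h^{1/2}$ equal to $1$ for $|x'|\le h^{1/2}$. Then smooth them to tangential frequencies at most $\lambda/(100k)$, and call the result $\tilde P_1$. The smoothing error is $O((\lambda h^{1/2})^{3-k})=O(\lambda^{p-3k/4})$. On each weighted space, $\|\tilde P_1\mathcal R\|\le Ch^{1/2}\log^3\lambda\le\lambda^{-1/5}$. Set
\[
\tilde f=\chi(4D'/\lambda)f,\qquad w=\mathcal R\sum_{0\le n<5k}(-\tilde P_1\mathcal R)^n\tilde f .
\]
One has $\|f-\tilde f\|\le e^{-cR}$. All frequencies in the sum are below $\lambda/3$, so $(-\Delta_{\R^d}+\tilde P_1-\lambda)w=f+O(\lambda^{-k})$. By the weighted bounds, $w=O(\lambda^{-\infty})$ in $H^2(|x'|>h^{1/2}/2)$. A cutoff in $x'$ completes the proof.
\end{proof}

\section{Lower bounds for tame eigenfunctions}\label{sec:obs}

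\begin{proposition}\label{prop:obs}
Suppose $\omega$ is a nonempty open subset of $\M$ or of $\Gamma_1$. There exists $N=N(k,K,\omega)$ such that every tame eigenpair with $\lambda\ge N$ satisfies $\|u\|_{L^2(\omega)}\ge\lambda^{-N}$.
\end{proposition}

Suppose this fails. There is then a sequence of metrics with $\|S\|_{C^k}\le K$, and of tame eigenpairs with $\lambda\to\infty$, along which $\|u\|_{L^2(\omega)}$ is \emph{negligible}, that is, $O(\lambda^{-N})$ for every $N$. All points and sets below may depend on the index of the sequence. In particular, to prove that $u$ is uniformly negligible on a set, it suffices to treat one arbitrary point of it for each index.

\subsection{A flux identity}
The errors in Section~\ref{sec:approx} are too large to compensate for the size of $G$ one at a time. In the next lemma, the bound on the kernel is only multiplied by a product of two errors.

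\begin{lemma}\label{lem:flux}
Suppose $c/\lambda\le\delta\le h$, $\delta\le\rho\le C\delta\log\lambda$, and $y(x_0)\ge30\rho$. Suppose $v_1,v_2\in D(L)$ and $(L-\lambda)v_j=f_j+s_j+e_j$, with the three terms in $L^2(\M)$ and $\|v_j\|+\|f_j\|+\|s_j\|\le\lambda^p$. Assume:
\begin{enumerate}
\item $\supp f_j\subset B(x_0,\rho)$ and $|(f_1,v_2)-(f_2,v_1)|\ge\lambda^{-p}$;
\item $\supp s_j$ misses $B(x_0,25\rho)$, and $u$ is negligible in its $\lambda^{-1}$-neighborhood;
\item $\supp e_j\subset\{y\ge\delta\}$, $\|e_j\|\le\lambda^{-k/4}$, and $\|e_1\|\|e_2\|\le\lambda^{-k/8}\delta^k$.
\end{enumerate}
Then, $u(x_0)$ is negligible.
\end{lemma}

\begin{proof}
Otherwise $|u(x_0)|\ge\lambda^{-N}$ along a subsequence, where $N\ge k$ may be taken as large as needed. Let $N'$ be given by Lemma~\ref{lem:dec}, and set
\[
U=B(x_0,5\rho)\cup(\M\setminus\mathcal Z_{N'}),\qquad
F_j^-=f_j+\mathbf 1_Ue_j,\qquad F_j^+=s_j+\mathbf 1_{U^c}e_j .
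\]
One has $G(F_j^-+F_j^+)=v_j-(v_j,u)u$ and $(u,F_j^-)=-(u,F_j^+)=O(\lambda^{p-N'})$. As $G$ is symmetric, the terms $(GF_1^-,F_2^-)$ and $(GF_2^-,F_1^-)$ cancel, and
\begin{equation}\label{eq:flux}
(GF_2^+,F_1^-)-(GF_1^+,F_2^-)=(f_1,v_2)-(f_2,v_1)+O(\lambda^{p-k/4}).
\end{equation}
For $i\ne j$, write
\[
(GF_i^+,F_j^-)=(GF_i^+,f_j)+(Gs_i,\mathbf 1_Ue_j)+(G\mathbf 1_{U^c}e_i,\mathbf 1_Ue_j).
\]
The first term is $O(\lambda^{p-N})$, by Lemma~\ref{lem:dec} in $B(x_0,\rho)$.

The second term is negligible. Indeed, $\supp s_i\subset\mathcal Z_{N''}$ eventually, for every $N''$. Lemma~\ref{lem:dec} thus applies with arbitrarily large exponents in $B(x_0,5\rho)$, and in $B(x,\lambda^{-2})$ for $x\notin\mathcal Z_{N'}$ with $y(x)\ge\delta$. In both cases (2) ensures that $s_i$ vanishes in the ball five times larger.

For the third term, apply Proposition~\ref{prop:kernel}(2) with $r=\delta/10$ and $x\in U\cap\{y\geq\delta\}$. Its hypothesis on $u$ is clear if $x\notin\mathcal Z_{N'}$. If $x\in B(x_0,5\rho)$, it follows from $O(\log\log\lambda)$ applications of Lemma~\ref{lem:uc}(1). The third term is therefore at most $\lambda^p\delta^{-k}\|e_1\|\|e_2\|\le\lambda^{p-k/8}$. For $k\ge k_0$, \eqref{eq:flux} now contradicts (1).
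\end{proof}

\subsection{Proof of Proposition~\ref{prop:obs}}
\emph{Step 1: propagation along a cylinder.}
Take normal geodesic coordinates centered at $x_0$ and a cylinder
\[
\{|x'|\le2\beta,\ -h\le x_d\le T+h\}\subset\{y\ge h\},
\]
with $\beta>0$ fixed and $c\le T\le1/2$. Call its part $\{x_d\ge T\}$ the cap. We claim that $u(x_0)$ is negligible if $u$ is negligible in the $\lambda^{-1}$-neighborhood of the cap and $y(x_0)\ge C_1h\log\lambda$, with $C_1$ large.

Apply Lemma~\ref{lem:beam} with $(c_0,c_1)=(1,0)$ and $(0,1)$. Continue the two functions to $x_d<0$ by $(c_0+c_1x_d/h)\gamma$. Multiply them by a cutoff supported in the cylinder and equal to $1$ for $|x'|\le\beta$, $-h/2\le x_d\le T$. This defines $v_1$ and $v_2$. Let $f_j$ and $s_j$ be the restrictions of $(P-\lambda)v_j$ to $\{x_d<0,\ |x'|<Rh\}$ and to the cap. The remainder satisfies $\|e_j\|\le\lambda^ph^k$, since $\gamma\le e^{-R}$ for $|x'|\ge Rh$. Green's formula in $\{x_d<0\}$ gives
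\[
(f_1,v_2)-(f_2,v_1)=h^{-1}\int_{x_d=0}\gamma^2+O(\lambda^ph^k).
\]
Lemma~\ref{lem:flux}, with $\delta=h$ and $\rho=CRh$, proves the claim.

\emph{Step 2: the interior.}
If $\omega$ is open in $\M$, then by \eqref{eq:crude} $u$ is negligible in a ball of fixed radius, which lies in $\{y\ge s_0/2\}$ after decreasing $s_0$. The same conclusion holds if $\omega\subset\Gamma_1$. Indeed, $\d_\nu u=\lambda u$, so Lemma~\ref{lem:uc}(3) with $r=5h$ and \eqref{eq:crude} show that $u$ is negligible for $y\le4h$ above a fixed disc in $\omega$. Apply Step~1 to cylinders that descend along the normals from $s_0/2\le y\le s_0$, with caps in $2h\le y\le3h$.

Suppose $u$ is negligible in $B(x_1,r_1)$, with $r_1$ fixed and $y(x_1)\ge s_0/2$. Let $r_1\le\operatorname{dist}(x_0,x_1)\le r_2$, where $r_2$ is small in terms of $K$ and $s_0$ only. In a fixed chart, take the hyperplane through $x_0$ normal to the geodesic from $x_0$ to $x_1$. Step~1 applies with $\beta=cr_1$ and the cap at $x_1$. Thus $u$ is negligible in $B(x_1,r_2)$. A bounded number of such steps covers the connected set $\{y\ge s_0/2\}$. Finally, use cylinders along the inward normals with caps at $y=s_0$. One obtains that
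\begin{equation}\label{eq:bulk}
u\text{ is negligible in }\{y\ge C_1h\log\lambda\}.
\end{equation}

\emph{Step 3: the surface layer.}
Set $T=4C_1h\log\lambda$, $\delta=1/(10\lambda)$, $\rho=CR/\lambda$, and $Y=30\rho$. Let $x_0=(0,y_0)$ be at distance $y_0\in[Y,2Y]$ from $\Gamma_1$. Let $v_1$ be given by Lemma~\ref{lem:layer}. Let $v_2$ be given by Lemma~\ref{lem:beam}, based on $\Gamma_1$, with $(c_0,c_1)=(-h,1)$, and cut off in $x'$. Both satisfy $\d_\nu v_j=\lambda v_j$ on $\Gamma_1$. Cut them off in $T/2\le y\le T$. The commutators are the terms $s_j$, and they satisfy condition (2) of Lemma~\ref{lem:flux} by \eqref{eq:bulk}. With $f_1=\mathbf 1_{|x'|<R/\lambda}f$ and $f_2=0$, the remainders satisfy
\[
\|e_1\|\le\lambda^{p-3k/4},\qquad\|e_2\|\le\lambda^{p-k/2}.
\]

To move them away from the boundary, solve $(P-\lambda)w_j=\mathbf 1_{y<\delta}e_j$ in the layer $\{y<3\delta\}$ next to $\Gamma_1$, with $\d_\nu w_j=\lambda w_j$ on $\Gamma_1$ and $w_j=0$ at $y=3\delta$. This problem is coercive, since $3\delta\lambda<1/2$. Hence $\|w_j\|_{L^2}+\delta\|dw_j\|\le C\delta^2\|e_j\|$. Subtract from $v_j$ the function $w_j$ cut off in $\delta\le y\le2\delta$. The new remainders obey the same bounds and are supported in $\{y\ge\delta\}$. Condition (3) now holds for $k\ge k_0$.

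On $\supp f_1$, Taylor's formula gives
\[
v_2=h^{-1}(y-1/\lambda)\gamma+O(y^2\lambda R^d),
\]
so $\operatorname{Re}v_2\ge h$ there. Thus $|(f_1,v_2)|\ge\lambda^{-p}$. By Lemma~\ref{lem:flux}, $u$ is negligible in the layer $\{Y\le y\le2Y\}$ next to $\Gamma_1$.

\emph{Step 4: conclusion.}
Multiply $u$ by a cutoff that decreases from $1$ to $0$ in $T/2\le y\le T$ and, next to $\Gamma_1$, increases from $0$ to $1$ in $5Y/4\le y\le7Y/4$. The product lies in $H^2\cap H^1_0(\M)$. Its image by $P-\lambda$ is negligible, by Steps 2 and 3 and interior regularity. By Lemma~\ref{lem:thin}, the product is negligible in $L^2$. With \eqref{eq:crude}, $u$ is thus negligible in all of $\{y\ge Y\}$. But $\lambda Y=O(\log\lambda)$, so Lemma~\ref{lem:freq} gives $J(Y)\ge\lambda^{-C}$. This contradiction proves Proposition~\ref{prop:obs}.\qed

\section{Spectral properties and resolvent estimates}\label{sec:resolvent}

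The operator $A$ has compact resolvent and is injective. Suppose $(v,i\sigma v)$ is an eigenvector with eigenvalue $i\sigma\ne0$. Dissipation gives $\B v=0$, and so $Lv=\sigma^2v$. For an admissible damping, either $v$ or its Cauchy data vanish on $\omega$, and $v=0$ by unique continuation. Hence $i\R$ lies in the resolvent set. By complex conjugation, it suffices to consider $\sigma\to+\infty$.

\begin{lemma}\label{lem:hautus}
Suppose $\sigma,m\ge1$ and
\begin{equation}\label{eq:hautus}
\|v\|\le m\big(\|(L-\sigma^2)v\|+\|v\|_{L^2(\omega)}\big),\qquad v\in D(L).
\end{equation}
Then, $\|(i\sigma-A)^{-1}\|\le C\sigma^3m^2$.
\end{lemma}

\begin{proof}
The equation $(i\sigma-A)(v,v')=(f_0,f_1)$ reads $v'=i\sigma v-f_0$ and $(L-\sigma^2+i\sigma\B)v=f$, with $f=f_1+(i\sigma+\B)f_0$. Pairing with $\bar v$ gives $\sigma\|\B^{1/2}v\|^2\le\|f\|\|v\|$ and $\|dv\|^2\le\sigma^2\|v\|^2+\|f\|\|v\|$. By \eqref{eq:hautus}, $\|v\|\le Cm(\|f\|+(\sigma\|f\|\|v\|)^{1/2})$. Hence $\|v\|\le C\sigma m^2\|f\|$, and the result follows.
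\end{proof}

Suppose that every eigenpair with $|\lambda-\sigma^2|\le1$ is simple and satisfies, for some $N\le\lambda$,
\begin{equation}\label{eq:good}
\operatorname{dist}(\lambda,\operatorname{spec}L\setminus\{\lambda\})\ge\lambda^{-N},\qquad\|u\|_{L^2(\omega)}\ge\lambda^{-N}.
\end{equation}
Then \eqref{eq:hautus} holds with $m=C\sigma^{4N}$. This is clear if there is no such eigenpair. Otherwise, write $v=zu+v^\perp$ for the one closest to $\sigma^2$. Then $\|v^\perp\|\le2\lambda^N\|(L-\sigma^2)v\|$ and $|z|\le\lambda^N(\|v\|_{L^2(\omega)}+\|v^\perp\|)$. Consequently,
\begin{equation}\label{eq:res}
\|(i\sigma-A)^{-1}\|\le C\sigma^{8N+3},
\end{equation}
with $C$ independent of $N$.

We use two semigroup results. Suppose $\|(i\sigma-A)^{-1}\|\le M(|\sigma|)$, with $M$ continuous and increasing. By \cite{BD}, for large $t$,
\begin{equation}\label{eq:BD}
\|e^{tA}A^{-1}\|\le C/M_{\log}^{-1}(ct),\qquad M_{\log}(s)=M(s)\big(\log(1+M(s))+\log(1+s)\big).
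\end{equation}
By \cite{BT}, the resolvent is $O(|\sigma|^N)$ if and only if $\|e^{tA}A^{-1}\|=O(t^{-1/N})$. Data in $D(A^j)$ are handled by $e^{tA}A^{-j}=(e^{tA/j}A^{-1})^j$.

Fix a sequence $(\omega_i)$ of nonempty open sets that contains a base of $\M$ and a base of $\Gamma_1$.

\subsection{Proof of Theorem~\ref{th:main}}
Take $\eps_\ell=2^{-(k+1)\ell}$. The series in \eqref{eq:random} converges in $C^k$ uniformly in $\tau$, so its law is compactly supported. Fix any $S\in C^k$. By Proposition~\ref{prop:tame} for dyadic $\Lambda$ and the Borel--Cantelli lemma, almost surely all but finitely many eigenpairs are tame. By Propositions \ref{prop:kernel}(1) and \ref{prop:obs}, for each $\omega_i$ there is then $N$ such that all eigenvalues $\lambda\ge N$ are simple and satisfy \eqref{eq:good}. This property defines a Borel set of metrics, by continuity of eigenvalues and of simple eigenprojectors. Conclude with \eqref{eq:res} and \cite{BT}.\qed

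\subsection{Proof of Theorem~\ref{th:smooth}}
Take $S=0$, and $k_1\ge k_0$ such that $\mathcal U$ contains all smooth metrics sufficiently $C^{k_1}$-close to $g_0$. We choose integers $0=\ell_{k_1}<\ell_{k_1+1}<\cdots$ and set
\[
\eps_\ell=\eps\,2^{-(k+1)\ell}\qquad\text{for }\ell_k\le\ell<\ell_{k+1}.
\]
For $\eps$ small, independently of the $\ell_k$, all the metrics \eqref{eq:random} are smooth and lie in $\mathcal U$.

Once $\ell_k$ is fixed, there is $K_k\ge1/\eps$ such that $\|S_\tau\|_{C^k}\le K_k$, whatever the later choices. Let $N_k$ bound the exponents of Propositions \ref{prop:kernel}(1) and \ref{prop:obs} for $k$, $K_k$, and $\omega_1,\dots,\omega_k$. Choose a power of two $\Lambda_k>\max(N_k,\ell_k)$, above the threshold of Proposition~\ref{prop:tame}, such that $\varpi(\Lambda_k^{1/2}/2)\ge8N_k+3$. Set $\ell_{k+1}=\Lambda_k^2$.

If $\Lambda_k\le\Lambda<\Lambda_{k+1}$, then $\Lambda^2<\ell_{k+2}$, so Proposition~\ref{prop:tame} applies with $k$ and $K_k$. By the Borel--Cantelli lemma, almost surely, for all large $k$, the eigenpairs in $[\Lambda_k,\Lambda_{k+1}]$ satisfy \eqref{eq:good} with $N_k$ on $\omega_1,\dots,\omega_k$. Now \eqref{eq:res} gives the resolvent estimate, with $M(s)=C(2+s)^{\varpi(s)}$.

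Set $s=t^{1/(4\varpi(t))}$. If $s\le2$, the energy estimate is trivial. Otherwise $M(s)\le Ct^{1/2}$, so $M_{\log}(s)\le ct/j$ for large $t$. By \eqref{eq:BD}, $\|e^{tA}A^{-j}\|\le C_js^{-j}$.\qed

\subsection{Proof of Theorem~\ref{th:gcc}}
By Lemma~\ref{lem:hautus} and \eqref{eq:BD}, it suffices to prove \eqref{eq:hautus} with $m=e^{C\sigma}$. If this fails, there are real $v\in D(L)$ with $\|v\|_X=1$, along a sequence $\sigma\to\infty$, such that $(f,f_1)=(L-\lambda)v$ and $v_{|\omega}$ are $O(e^{-N\sigma})$ in $L^2$ for every $N$.

First we show that $\|v\|_{L^2(\M)}\ge c$. Let $P_D$ be the Dirichlet Laplacian, and let $E$ be the harmonic extension from $\Gamma_1$, with zero data on $\Gamma_0$. The operators $\DN=\d_\nu E$ and $E^*E$ on $\Gamma_1$ are self-adjoint and pseudo-differential, of orders $1$ and $-1$, and $\DN$ has principal symbol $|\xi|$. Moreover, $E^*=-\d_\nu P_D^{-1}$ maps $H^2(\M)$ to $H^{5/2}(\Gamma_1)$. With $\phi=v_{|\Gamma_1}$, one has $v=E\phi+P_D^{-1}(\lambda v+f)$. Hence, with remainders in $L^2(\Gamma_1)$,
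\begin{align}
(\DN-\lambda)\phi&=\lambda E^*v+o(1),\label{eq:b1}\\
(\DN-\lambda E^*E-\lambda)\phi&=\lambda^2E^*P_D^{-1}v+o(1).\label{eq:b2}
\end{align}
Suppose $\|v\|_{L^2(\M)}\to0$ along a subsequence. By \eqref{eq:b1}, $\phi$ has a semiclassical measure at scale $1/\lambda$, of mass one, carried by $S^*\Gamma_1$; see \cite[Chapter 5]{Zw}. Let $b$ be a compactly supported symbol that vanishes near the zero section. Then $\Op(b)$ and its adjoint are $O(\lambda^{-5/2})$ from $H^{5/2}$ to $L^2$. By \eqref{eq:b2},
\[
\big([\DN-\lambda E^*E,\Op(b)]\phi,\phi\big)\to0 .
\]
The commutator is $\frac1i\Op(\{|\xi|,b\})+O(1/\lambda)$. The measure is therefore invariant under the geodesic flow of $\Gamma_1$. It vanishes over $\omega$, and hence everywhere, which is a contradiction.

Now embed $\M$ in a closed connected manifold, and take a nonzero smooth $a_1\ge0$ supported outside $\M$. By \cite{Leb}, $\|(P-\lambda+i\sigma a_1)^{-1}\|\le e^{C\sigma}$ there. So $(P-\lambda)\tilde v=f$ has a real solution in $\M$ that is $O(e^{-N\sigma})$ in $H^2$ for every $N$. The function $w=v-\tilde v$ satisfies $H(0)<\sigma I(0)$, and Lemma~\ref{lem:freq} gives $J(s_0)\ge e^{-C\sigma}$. On the other hand, $\|w\|_{H^{3/2}}\le C\lambda$, and the Cauchy data of $w$ on $\omega$ are $O(e^{-N\sigma})$ for every $N$. Parts (3) and (1) of Lemma~\ref{lem:uc}, with fixed radii, give $J(s_0)=O(e^{-N\sigma})$ for every $N$. This contradiction completes the proof.\qed

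\section{Optimality}\label{sec:opt}

We prove Proposition~\ref{prop:opt}. Let $\Gamma$ be the undamped component, and work in its collar $\{0<y<h\}$. There, the form of $P-\lambda$ is coercive on functions vanishing at $y=h$, because $(\pi/2)^2>1$. Let $E_\lambda\phi$ solve $(P-\lambda)w=0$ with $w=\phi$ on $\Gamma$ and $w=0$ at $y=h$. Set $\DN_\lambda=\d_\nu E_\lambda$.

This operator is self-adjoint. Its eigenvalues $\mu_j(\lambda)$ are continuous in $\lambda$ and tend to infinity with $j$. The test functions $\phi(x')(1-y/h)$ give $\mu_j(\lambda)\le C_j\lambda^{1/2}$. Given $\lambda_0$, choose $j$ with $\mu_j(\lambda_0)>\lambda_0$. The intermediate value theorem yields $\lambda>\lambda_0$ and $\phi$ with $\|\phi\|_{L^2(\Gamma)}=1$ and $\DN_\lambda\phi=\lambda\phi$.

After dilation by $1/h$, the collars have uniformly bounded geometry. By elliptic regularity, $h\DN_\lambda$ is uniformly bounded between the semiclassical spaces $H_h^{s+1}(\Gamma)$ and $H_h^s(\Gamma)$, for each $s\ge0$. If $F$ is supported in $\{y\ge h/4\}$, then $-E_\lambda^*F$ is the normal derivative of a Dirichlet solution with no source near $\Gamma$. Its norm in $H^s_h(\Gamma)$ is thus at most $C_s\|F\|$. For every $n$,
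\[
|(E_\lambda\phi,F)|=\lambda^{-n}|(\phi,\DN_\lambda^nE_\lambda^*F)|\le C_n\sigma^{-n}\|F\| .
\]
Hence $E_\lambda\phi=O(\sigma^{-\infty})$ in $\{y\ge h/4\}$. Cutting off in $h/2\le y\le3h/4$ gives $v\in D(L)$ with $\|v\|_X\ge1$, $\B v=0$, and
\[
(i\sigma-A)(v,i\sigma v)=\big(0,(L-\lambda)v\big)=O(\sigma^{-\infty}).
\]
The resolvent is therefore not polynomially bounded. By \cite{BD,BT}, a polynomial decay of the energy would imply such a bound.\qed

\end{document}
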